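\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbf U}
\newcommand{\cU}{\mathcal U}
\newcommand{\BC}{\operatorname{BC}}

\begin{document}

\title{Direct axioms for selflessness and trivial bicentralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Ando and Goldbring on the model theory of the bicentralizer. We write down $\forall\exists$-axioms for the selfless W$^*$-probability spaces, and we show that a single $\forall\exists$-sentence expresses triviality of the bicentralizer, with no diffuseness hypothesis. We then prove that an infinite-dimensional W$^*$-probability space, separable or not, is selfless exactly when its bicentralizer is trivial. The proof does not assume the separable case or any free independence theorem: approximately free unitaries are found by minimizing a sum of squared moments. We finish with the zeroset and uniformity reformulations of Connes' bicentralizer problem.
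\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the first-order content of two properties of a \textbf{W$^*$-probability space} $(M,\varphi)$, that is, of a von Neumann algebra with a faithful normal state. The first involves the \textbf{bicentralizer} $\BC(M,\varphi)$, the algebra of elements that almost commute with all unitaries that almost commute with $\varphi$. Connes asked whether $\BC(M,\varphi)=\C$ for every III$_1$ factor with separable predual. Haagerup \cite{Ha} proved this for injective factors, and Houdayer and Marrakchi \cite{HM2} recently proved it in general; see also \cite{OAI,Zh}. These solutions play no role in our arguments.

The second property was adapted in \cite{HM1} from Robert's work on C$^*$-algebras \cite{Ro}. One calls $(M,\varphi)$ \textbf{selfless} if the inclusion of the first factor in $(M,\varphi)*(M,\varphi)$ is existential. Houdayer and Marrakchi \cite{HM1} showed that the two properties agree on separable diffuse spaces. Their proof relies on Haagerup's construction of states with large centralizer and on the free independence theorems of Popa \cite{Po} and Houdayer--Isono \cite{HI}.

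Ando and Goldbring \cite{AG} proved that selflessness is $\forall\exists$-axiomatizable by checking closure under ultraproducts, ultraroots and direct limits. They extended the theorem of \cite{HM1} to nonseparable spaces by passing to elementary substructures. From these two results they deduced that trivial bicentralizer is $\forall\exists$-axiomatizable within any axiomatizable class of diffuse spaces. We prove all three statements directly, starting with the following.

\begin{thm*}[Theorem \ref{selflessaxioms}]
The selfless W$^*$-probability spaces form a $\forall\exists$-axiomatizable class.
\end{thm*}

The axioms say that each tuple has an approximate copy that is approximately free from it, and one compactness argument shows that they work. Finitary criteria of a similar kind are known for tracial C$^*$-algebras \cite{Ja}.

For the bicentralizer, one axiom is enough, and selflessness is not needed to find it.

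\begin{thm*}[Theorem \ref{onesentence} and Corollary \ref{classes}]
There is an explicit $\forall\exists$-sentence that vanishes in a W$^*$-probability space if and only if its bicentralizer is trivial. Hence, in any axiomatizable (resp.\ $\forall\exists$-axiomatizable) class of W$^*$-probability spaces, the members with trivial bicentralizer form an axiomatizable (resp.\ $\forall\exists$-axiomatizable) class. This applies in particular to the III$_1$ factors.
\end{thm*}

The sentence says that conjugation by some almost centralizing unitary moves $x$ by almost its distance to the scalars, or more. By comparison, the explicit axioms in \cite{AG} form an infinite $\forall\exists\forall$-scheme whose constants are obtained by compactness.

The third result contains the theorem of \cite{HM1} and its extension in \cite{AG}.

\begin{thm*}[Theorem \ref{equivalence}]
A W$^*$-probability space $(M,\varphi)$ with $M\neq\C$ is selfless if and only if $M$ is infinite-dimensional and $\BC(M,\varphi)=\C$.
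\end{thm*}

The substantial step is to produce free independence. What is needed is Proposition \ref{free}, a finitary form of the results of \cite{Po,HI}, and we give it a new proof. We measure the failure of $X$ and $uXu^*$ to be free by a sum of squares $\Phi(u)$. Along suitable random directions, the first derivative of $\Phi$ is negligible and the second is at most $-2\Phi$ on average. This forces $\inf\Phi=0$. Improving a unitary by small steps is the idea behind Popa's incremental patching \cite{Po}, and the averaged second derivative is, up to normalization, the generator of Voiculescu's liberation process \cite{Vo}, which is driven by Biane's free unitary Brownian motion \cite{Bi}. The proof itself uses only convexity and Taylor's formula.

Section \ref{prelim} states the background we assume. Section \ref{freesection} proves the freeness result, and Section \ref{axiomsection} proves the three theorems above. The first two of them do not depend on Section \ref{freesection}. Section \ref{zerosection} derives the two reformulations of Connes' problem given in \cite{AG}.

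\section{Preliminaries}\label{prelim}

\subsection{W$^*$-probability spaces}

We write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ and $x^\circ=x-\varphi(x)1$, so that $\|x^\circ\|_\varphi$ is the distance from $x$ to $\C$. The unitary group of $M$ is $\U(M)$, and the \textbf{centralizer} is $M_\varphi=\{x: x\varphi=\varphi x\}$. Conjugation by an element of $\U(M_\varphi)$ preserves $\varphi$ and $\|\cdot\|_\varphi$.

An \textbf{embedding} is a unital normal state-preserving $*$-homomorphism whose range admits a state-preserving conditional expectation. By Takesaki's theorem \cite{Ta}, such an expectation exists exactly when the range is invariant under the modular group. Both factor inclusions in a free product are embeddings. We use the letter $\varphi$ also for the state on an ultrapower or a free product.

\subsection{Ultrapowers}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$, and let $M^\omega$ be the Ocneanu ultrapower. Each unitary of $M^\omega$ is represented by a sequence of unitaries, as one sees by lifting a logarithm.

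\begin{fact}[{\cite[Lemma 4.36]{AH}}]\label{centralizing}
A sequence $(u_n)$ in $\U(M)$ represents an element of $(M^\omega)_\varphi$ if and only if $\lim_\omega\|u_n\varphi-\varphi u_n\|=0$.
\end{fact}

(Such a sequence does represent an element of $M^\omega$, by \eqref{almost} below.)

\begin{fact}\label{nontrivial}
\leavevmode
\begin{enumerate}
\item If $M$ is a III$_1$ factor, then $(M^\omega)_\varphi$ is a II$_1$ factor \cite[Proposition 4.24]{AH}.
\item If $M\neq\C$ and $M_\varphi=\C$, then $M$ is a III$_1$ factor \cite[proof of Theorem 3]{Lo}, \cite[Lemma 5.3]{AH}.
\end{enumerate}
Consequently, $(M^\omega)_\varphi\neq\C$ whenever $M\neq\C$.
\end{fact}

\subsection{The bicentralizer}

For $\delta>0$ and $x\in M$, put
\[
\U_\delta=\{u\in\U(M):\|u\varphi-\varphi u\|\le\delta\},\qquad
\epsilon_M(x,\delta)=\sup_{u\in\U_\delta}\|uxu^*-x\|_\varphi .
\]
Then $\U_\delta^*=\U_\delta$, $\U_\delta\U_\delta\subseteq\U_{2\delta}$, and
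\begin{equation}\label{almost}
|\varphi(uyu^*)-\varphi(y)|\le\delta\|y\|\qquad(u\in\U_\delta,\ y\in M).
\end{equation}
The bicentralizer is
\[
\BC(M,\varphi)=\{x\in M:\lim_{\delta\to0}\epsilon_M(x,\delta)=0\}.
\]
It is a von Neumann subalgebra \cite[Section 1]{Ha}. It is invariant under the modular group, since that group preserves $\U_\delta$ and $\|\cdot\|_\varphi$. It commutes with $M_\varphi$, and with $(M^\omega)_\varphi$ by Fact \ref{centralizing}.

\subsection{The model-theoretic framework}

Let $S_K(M)$ be the set of $x\in M$ such that $\|x\|\le K$ and $\|yx\|_\varphi,\|yx^*\|_\varphi\le K\|y\|_\varphi$ for all $y\in M$. The union of these sets is a strongly dense $*$-subalgebra. We work in the same language as \cite{AG}.

\begin{fact}[\cite{AAGHS}]\label{framework}
W$^*$-probability spaces are the models of a theory in a separable continuous language. The sorts are the sets $S_K$, $K\in\mathbb N$, and the symbols include the $*$-algebra operations and the state. Embeddings of models correspond to embeddings of W$^*$-probability spaces, and ultraproducts of models correspond to Ocneanu ultraproducts.
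\end{fact}

Thus \L o\'s' theorem applies, and $M^\omega$ is $\aleph_1$-saturated. In particular, the infimum of a formula with parameters is attained in $M^\omega$. An embedding is \textbf{existential} if infima of quantifier-free formulae with parameters from the smaller space agree in the two spaces.

A \textbf{$\forall\exists$-sentence} has the form $\sup_{\vec x}\inf_{\vec y}\theta$ with $\theta$ quantifier-free. Our axioms are always added to the theory of Fact \ref{framework}. That theory is itself $\forall\exists$-axiomatizable, being preserved under unions of chains: if $M$ is the inductive limit of a chain $(M_i)$, the expectations onto $M_i$ send $S_K(M)$ into $S_K(M_i)$ and converge pointwise to the identity.

As noted in \cite{AG}, the sort $S_1$ detects the centralizer:
\begin{equation}\label{sone}
\U(M)\cap S_1(M)=\U(M_\varphi).
\end{equation}
Indeed, a unitary $u\in S_1(M)$ satisfies $\varphi(u^*\,\cdot\,u)\le\varphi$, and comparable states are equal. The other inclusion is clear.

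\section{Approximate freeness by minimization}\label{freesection}

In this section, $(N,\varphi)$ is a W$^*$-probability space whose centralizer $P=N_\varphi$ is diffuse and satisfies $P'\cap N=\C$. All random variables take finitely many values, so the expectation $\E$ is a finite convex combination. We first construct the random directions.

\begin{lem}\label{directions}
There is a net $(h_\alpha)$ of random self-adjoint elements of $P$, with $\|h_\alpha\|\le\sqrt2$, such that for all $y\in N$ and $\psi\in N_*$,
\[
\E|\psi(h_\alpha)|^2\to0\qquad\text{and}\qquad \E\,\psi(h_\alpha yh_\alpha)\to\varphi(y)\psi(1).
\]
\end{lem}

\begin{proof}
Fix $y_1,\dots,y_k\in N$, $\psi_1,\dots,\psi_k\in N_*$ and $\eta>0$. The $\sigma$-weakly closed convex hull of $\{(vy_jv^*)_{j\le k}:v\in\U(P)\}$ has a unique point minimizing the sum of the squared $\|\cdot\|_\varphi$-norms of its entries. This point is fixed by $\U(P)$, so its entries are scalars, necessarily $\varphi(y_j)1$. A convex set has the same $\sigma$-weak and $\sigma$-strong closures. Hence there is a random $v\in\U(P)$ with
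\[
\|\E(vy_jv^*)-\varphi(y_j)1\|_\varphi<\eta\qquad(j\le k).
\]

Let $\tilde v$ be an independent copy of $v$, let $s\in\U(P)$ be nonrandom, and put $g=\tilde v^*sv$. Averaging first over $v$ shows that $\E(gy_jg^*)$ is within $\eta$ of $\varphi(y_j)1$ in $\|\cdot\|_\varphi$. Averaging first over $\tilde v$ shows the same for $\E(g^*y_jg)$. Being diffuse, $P$ contains unitaries tending $\sigma$-weakly to $0$. We may therefore choose $s$ so that $|\psi_j(g)|,|\psi_j(g^*)|<\eta$ for all $j$ and all values of $(v,\tilde v)$.

Let $h$ be $\sqrt2\operatorname{Re}g$ or $\sqrt2\operatorname{Im}g$, according to an independent fair coin. Then $|\psi_j(h)|<\sqrt2\eta$, and
\[
\E(hy_jh)=\tfrac12\E(gy_jg^*+g^*y_jg)
\]
is within $\eta$ of $\varphi(y_j)1$. Index these elements $h$ by the data fixed at the start. The lemma follows because, on bounded sets, convergence in $\|\cdot\|_\varphi$ implies $\sigma$-weak convergence.
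\end{proof}

\begin{prop}\label{free}
Let $X\subseteq\ker\varphi$ be a nonempty finite set of contractions, let $n\ge1$, and let $\eta>0$. There is $u\in\U(P)$ such that $|\varphi(z_1\cdots z_m)|<\eta$ whenever $1\le m\le n$ and the $z_j$ are taken alternately from $X$ and $uXu^*$, starting with either set.
\end{prop}

\begin{proof}
Let $W$ be the finite set of formal words $w$ of length $1\le|w|\le n$ whose letters alternate between the forms $x$ and $uxu^*$, with $x\in X$. Evaluating $w$ at $u\in\U(P)$ gives a contraction $w(u)$. Put
\[
f_w(u)=\varphi(w(u)),\qquad \Phi(u)=\sum_{w\in W}\lambda^{2|w|}|f_w(u)|^2,\qquad\lambda=\frac1{2n^2|W|}.
\]
We must show that $\mu:=\inf_{\U(P)}\Phi$ is zero. Words of length one have $f_w=0$ identically.

Fix $u\in\U(P)$ and let $h=h_\alpha$ be as in Lemma \ref{directions}. Primes will denote derivatives at $t=0$ along the path $e^{ith}u$. Suppose that $|w|\ge2$ and that $w$ has $r$ letters of the form $uxu^*$, so that $2\le 2r\le n+1$. Then
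\[
w(e^{ith}u)=a_0\,e^{ith}a_1e^{-ith}\,a_2\cdots e^{ith}a_{2r-1}e^{-ith}\,a_{2r},
\]
where $a_1,\dots,a_{2r-1}$ are consecutive letters of $w(u)$, and each of $a_0,a_{2r}$ is either a letter or absent (that is, equal to $1$).

The derivative $f_w'$ is a normal linear functional of $h$, so $\E|f_w'|^2\to0$. The second derivative is
\begin{align*}
f_w''={}&-\sum_{j=1}^{2r}\varphi(a_0\cdots a_{j-1}\,h^2\,a_j\cdots a_{2r})\\
&-2\sum_{1\le j<k\le2r}(-1)^{j+k}\varphi(a_0\cdots a_{j-1}\,h\,a_j\cdots a_{k-1}\,h\,a_k\cdots a_{2r}).
\end{align*}
By Lemma \ref{directions}, $\E\,\varphi(ahbhc)\to\varphi(b)\varphi(ac)$ for all $a,b,c\in N$. Therefore
\[
\lim_\alpha\E f_w''=-2rf_w(u)-2\sum_{j<k}(-1)^{j+k}\varphi(a_j\cdots a_{k-1})\,\varphi(a_0\cdots a_{j-1}a_k\cdots a_{2r}).
\]
Each block $a_j\cdots a_{k-1}$ is the value of a word in $W$ shorter than $w$, with one possible exception: $(j,k)=(1,2r)$ when both $a_0$ and $a_{2r}$ are absent. In that case $r\ge2$, and the exceptional term contributes $+2f_w(u)$. Since $2r(2r-1)\le2n^2$, in all cases we get
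\[
\lim_\alpha\E f_w''=-\kappa_wf_w(u)+R_w,\qquad\kappa_w\ge2,\qquad|R_w|\le2n^2\max_{|\tilde w|<|w|}|f_{\tilde w}(u)|.
\]
The definition of $\Phi$ gives
\[
\lambda^{|w|}|f_w(u)|\le\Phi(u)^{1/2}\qquad\text{and}\qquad\lambda^{|w|}|R_w|\le2n^2\lambda\,\Phi(u)^{1/2}.
\]
Summing over $w$, we obtain $\E\Phi'\to0$ and
\begin{align*}
\lim_\alpha\E\Phi''&=2\sum_w\lambda^{2|w|}\lim_\alpha\E\Big(|f_w'|^2+\operatorname{Re}\big(\overline{f_w(u)}f_w''\big)\Big)\\
&\le-4\Phi(u)+4n^2|W|\lambda\,\Phi(u)=-2\Phi(u).
\end{align*}

As $\|h\|\le\sqrt2$, the third derivative of $t\mapsto\Phi(e^{ith}u)$ is bounded by a constant depending only on $n$ and $|W|$. Taylor's formula thus gives a constant $C$, independent of $u$, such that for $0<t<1$,
\[
\mu\le\limsup_\alpha\E\,\Phi(e^{ith_\alpha}u)\le(1-t^2)\Phi(u)+Ct^3.
\]
Taking the infimum over $u$ yields $\mu\le Ct$. Letting $t\to0$ gives $\mu=0$.
\end{proof}

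\section{Axiomatizing selflessness and trivial bicentralizer}\label{axiomsection}

\subsection{Axioms for selfless spaces}

Let $\vec x$ be an $n$-tuple of variables of arbitrary sorts, and let $\vec y$ be a tuple of the same sorts. Let $F(\vec x,\vec y)$ be the maximum of $|\varphi(z_1\cdots z_m)|$ over all products with $1\le m\le n$ whose factors come alternately from $\{x_i^\circ\}$ and $\{y_i^\circ\}$. Expanding the products shows that $F$ is a quantifier-free formula. For a finite set $\Theta$ of atomic formulae in $\vec x$, consider the $\forall\exists$-sentence
\[
\sigma_{\vec x,\Theta}:=\sup_{\vec x}\inf_{\vec y}\max\Big(F(\vec x,\vec y),\ \max_{\theta\in\Theta}|\theta(\vec x)-\theta(\vec y)|\Big).
\]

\begin{thm}\label{selflessaxioms}
A W$^*$-probability space $(M,\varphi)$ is selfless if and only if all the sentences $\sigma_{\vec x,\Theta}$ vanish in it.
\end{thm}

\begin{proof}
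Given $\vec x$ in the first factor of $M*M$, its copy $\vec y$ in the second factor makes the maximum zero. If $M$ is selfless, the infimum is therefore zero in $M$ as well.

Conversely, suppose that the sentences vanish. Introduce a variable $y_a$ for each element $a$ of each sort of $M$, and impose the following conditions:
\begin{enumerate}
\item $\theta(y_{a_1},\dots,y_{a_k})=\theta(a_1,\dots,a_k)$ for every atomic formula $\theta$;
\item $\varphi$ vanishes on all products taken alternately from $\{a^\circ\}$ and $\{y_a^\circ\}$.
\end{enumerate}
Any finitely many of these are covered by one sentence $\sigma_{\vec x,\Theta}$, after adding dummy variables, so they can be met in $M$ with arbitrarily small error. By \L o\'s' theorem, all of them can be met exactly in some ultrapower $M^\cU$.

By (1), $a\mapsto y_a$ defines an embedding $\rho:M\to M^\cU$. By (2) and Kaplansky density, $M$ and $\rho(M)$ are free, so they generate a copy of $M*M$. This copy is invariant under the modular group because $M$ and $\rho(M)$ are. Hence $M*M$ embeds in $M^\cU$ over the diagonal copy of $M$. Since $M\subseteq M^\cU$ is elementary, $M\subseteq M*M$ is existential.
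\end{proof}

\subsection{One axiom for trivial bicentralizer}

The next lemma is proved by Haagerup's minimal norm argument \cite[Section 1]{Ha}, which we include in full.

\begin{lem}\label{gap}
If $\BC(M,\varphi)=\C$, then $\epsilon_M(x,\delta)\ge\|x^\circ\|_\varphi$ for all $x\in M$ and $\delta>0$.
\end{lem}

\begin{proof}
We may assume that $\|x\|\le1$. Let $C_\delta$ be the $\sigma$-weakly closed convex hull of $\{uxu^*:u\in\U_\delta\}$, and let $m_\delta$ be the minimum of $\|\cdot\|_\varphi$ on $C_\delta$. As $\delta\downarrow0$, the sets $C_\delta$ decrease and $m_\delta$ increases to some $m\le1$. By compactness, there is $z\in\bigcap_\delta C_\delta$ with $\|z\|_\varphi\le m$.

If $u\in\U_\delta$, then $(z+uzu^*)/2\in C_{2\delta}$, and $\|uzu^*\|_\varphi^2\le m^2+\delta$ by \eqref{almost}. The parallelogram law gives
\[
\epsilon_M(z,\delta)^2\le4m^2+2\delta-4m_{2\delta}^2\xrightarrow[\delta\to0]{}0.
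\]
So $z\in\BC(M,\varphi)=\C$. Finally, $z\in C_\delta$ implies $\epsilon_M(x,\delta)\ge\|x-z\|_\varphi\ge\|x^\circ\|_\varphi$.
\end{proof}

For $0<c\le1$ and variables $x,u$ of sort $S_1$, define
\begin{gather*}
\gamma_c(x,u):=\max\big(1-\varphi(u^*u),\ 1-\varphi(uu^*),\ c\|x^\circ\|_\varphi-\|uxu^*-x\|_\varphi\big),\\
\beta_c:=\sup_{x\in S_1}\inf_{u\in S_1}\gamma_c(x,u).
\end{gather*}
The formula $\gamma_c$ is quantifier-free and nonnegative. By faithfulness of $\varphi$ and \eqref{sone}, it vanishes exactly when $u$ is a unitary in the centralizer and $\|uxu^*-x\|_\varphi\ge c\|x^\circ\|_\varphi$.

\begin{thm}\label{onesentence}
Let $(M,\varphi)$ be a W$^*$-probability space and let $0<c\le1$. Put $N=M^\omega$ and $P=N_\varphi$. The following are equivalent:
\begin{enumerate}
\item $\BC(M,\varphi)=\C$.
\item $\beta_c$ vanishes in $(M,\varphi)$.
\item $P'\cap N=\C$.
\end{enumerate}
\end{thm}

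The equivalence of (1) and (3) is known; see \cite[Proposition 3.3]{AHHM}.

\begin{proof}
(1)$\Rightarrow$(2): Fix $x\in S_1(M)$. By Lemma \ref{gap}, there are $u_n\in\U_{1/n}$ with $\|u_nxu_n^*-x\|_\varphi\ge\|x^\circ\|_\varphi-1/n$. They represent a unitary $u\in P$ with $\gamma_c(x,u)=0$. Thus $\inf_u\gamma_c(x,u)$ vanishes in $N$, and so in $M$.

(2)$\Rightarrow$(3): The sentence $\beta_c$ also vanishes in $N$, where infima are attained. Hence
\[
\sup_{u\in\U(P)}\|uxu^*-x\|_\varphi\ge c\|x^\circ\|_\varphi
\]
for all $x\in S_1(N)$. Both sides are seminorms dominated by $2\|x\|_\varphi$, so the inequality extends to all $x\in N$ by scaling and density. Its left side is zero on $P'\cap N$.

(3)$\Rightarrow$(1): The bicentralizer commutes with $P$.
\end{proof}

\begin{cor}\label{classes}
Let $\mathcal K$ be an axiomatizable class of W$^*$-probability spaces. Its members with trivial bicentralizer form an axiomatizable class, which is $\forall\exists$-axiomatizable if $\mathcal K$ is. In particular, the III$_1$ factors with trivial bicentralizer form a $\forall\exists$-axiomatizable class.
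\end{cor}

\begin{proof}
Add $\beta_1=0$ to the axioms for $\mathcal K$. For the last assertion, use that the III$_1$ factors form a $\forall\exists$-axiomatizable class \cite{GH,AAGHS}.
\end{proof}

\subsection{Comparing the two properties}

The space $\C$ is selfless and has trivial bicentralizer. All other spaces are covered by the next theorem. The use of Fact \ref{nontrivial} in its forward direction follows \cite{HM1}.

\begin{thm}\label{equivalence}
A W$^*$-probability space $(M,\varphi)$ with $M\ne\C$ is selfless if and only if $M$ is infinite-dimensional and $\BC(M,\varphi)=\C$. In particular, a diffuse space is selfless if and only if its bicentralizer is trivial.
\end{thm}

\begin{proof}
Put $N=M^\omega$ and $P=N_\varphi$. By Theorem \ref{selflessaxioms} and \L o\'s' theorem, $M$ is selfless if and only if $N$ is.

Suppose that $M$ is selfless. If $M$ were finite-dimensional, then in the proof of Theorem \ref{selflessaxioms} we would have $\rho(M)=M^\cU=M$. So $M$ would be free from itself, forcing $M=\C$. Thus $M$ is infinite-dimensional.

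By Fact \ref{nontrivial}, there is a nonscalar $v\in\U(P)$. Put $c=\|v^\circ\|_\varphi\in(0,1]$, and place $v$ in the second factor of $N*N$, where it still centralizes the state. For $x\in S_1(N)$ in the first factor, freeness gives $\varphi((x^\circ)^*vx^\circ v^*)=|\varphi(v)|^2\|x^\circ\|_\varphi^2$. Therefore
\[
\|vxv^*-x\|_\varphi^2=2\big(1-|\varphi(v)|^2\big)\|x^\circ\|_\varphi^2=2c^2\|x^\circ\|_\varphi^2,
\]
and $\gamma_c(x,v)=0$. Since $N\subseteq N*N$ is existential, $\beta_c$ vanishes in $N$, and so in $M$. Theorem \ref{onesentence} gives $\BC(M,\varphi)=\C$.

Conversely, suppose that $M$ is infinite-dimensional and $\BC(M,\varphi)=\C$. Then $P'\cap N=\C$ by Theorem \ref{onesentence}, so $P$ is a finite factor. It is not a matrix algebra, since that would give $N\cong P\otimes(P'\cap N)=P$. Hence $P$ is diffuse.

Given a tuple $\vec x$ from the sorts of $N$, apply Proposition \ref{free} to suitable scalar multiples of the $x_i^\circ$. We obtain $u\in\U(P)$ with $F(\vec x,u\vec xu^*)$ as small as we wish. Conjugation by $u$ is an automorphism of $(N,\varphi)$, so it preserves sorts and atomic formulae. Thus every $\sigma_{\vec x,\Theta}$ vanishes in $N$. By Theorem \ref{selflessaxioms}, $N$ is selfless, and so is $M$.
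\end{proof}

\section{The bicentralizer as a zeroset}\label{zerosection}

We close with the reformulations of Connes' problem from \cite{AG}, where condition (2) below is summarized by calling the bicentralizer a \textbf{zeroset}. As in that paper, the key point is Fact \ref{nontrivial}(1), but we avoid the reduction to self-bicentralizing states. By \cite{HM2}, the three conditions are now known to hold.

\begin{thm}
The following are equivalent:
\begin{enumerate}
\item $\BC(M,\varphi)=\C$ whenever $M$ is a III$_1$ factor with separable predual.
\item For every family $(M_i,\varphi_i)_{i\in I}$ of III$_1$ factors and every ultrafilter $\cU$ on $I$,
\[
\prod_\cU\BC(M_i,\varphi_i)\subseteq\BC\Big(\prod_\cU(M_i,\varphi_i)\Big).
\]
\item For every $\eta>0$ there is $\delta>0$ such that $\epsilon_M(a,\delta)<\eta$ for all III$_1$ factors $(M,\varphi)$ and all $a\in S_1(\BC(M,\varphi))$.
\end{enumerate}
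\end{thm}

\begin{proof}
Assume (1). By the L\"owenheim--Skolem theorem, every III$_1$ factor is elementarily equivalent to one with separable predual, so $\beta_1$ vanishes in it. All III$_1$ factors therefore have trivial bicentralizer, and (2) and (3) follow at once.

Now assume (2) or (3). Let $(M,\varphi)$ be a III$_1$ factor, and put $B=\BC(M,\varphi)$ and $P=(M^\omega)_\varphi$. The inclusion $B\subseteq M$ is an embedding, and hence so is $B^\omega\subseteq M^\omega$. We claim that $B^\omega$ commutes with $P$.

Under (2), this holds because $B^\omega\subseteq\BC(M^\omega,\varphi)$. Under (3), represent $a\in S_1(B^\omega)$ by elements $a_n\in S_1(B)$, and $u\in\U(P)$ by unitaries $u_n$. By Fact \ref{centralizing}, for each $\eta>0$ we have $\|u_na_nu_n^*-a_n\|_\varphi<\eta$ for $\omega$-almost all $n$. So $a$ commutes with $u$, and the claim follows by density.

Thus $(B^\omega)_\varphi\subseteq P\cap P'$, which is $\C$ by Fact \ref{nontrivial}(1). The last assertion of Fact \ref{nontrivial}, applied to $B$, gives $B=\C$.
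\end{proof}

\end{document}
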